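\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
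\newcommand{\Mon}{\ensuremath{(\mathrm{M})}}
\newcommand{\Der}[1]{\ensuremath{(\mathrm{D}_{#1})}}
\newcommand{\Bl}[1]{\ensuremath{(\mathrm{Bl}_{#1})}}

\begin{document}

\title{A complete description of locally definable holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be any collection of holomorphic functions. Wilkie described, near generic points, the holomorphic functions which are locally definable from $\cA$. Jones, Kirby, Le Gal and Servi showed that his description can fail at other points, and asked whether it becomes complete once monomial division, deramification and blow-downs are allowed. We prove that it does, with or without parameters. It is enough to add deramifications of prime order and blow-downs with centres of codimension two. Explicit examples show that none of these operations can be omitted, even for $\cA=\{\exp\}$. We also obtain a normal form in which all deramifications and blow-downs are performed last.
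\end{abstract}

\maketitle

\section{Introduction}

A collection $\cA$ of holomorphic functions gives rise to an o-minimal expansion of the real field, obtained by adjoining the real and imaginary parts of its members, restricted to relatively compact boxes. A first-order formula in this structure pays no attention to the complex structure. One would nevertheless like to know whether the \emph{holomorphic} functions that it defines can be built from $\cA$ by operations of complex analysis.

Wilkie \cite{Wil} proved that, near a suitably generic point, four operations suffice: composition, Schwarz reflection, partial differentiation and extraction of implicit functions. He conjectured that they suffice everywhere. Jones, Kirby, Le Gal and Servi \cite{JKLS} disproved this with three examples, which call successively for monomial division, deramification and blow-downs. They asked whether the resulting list of seven operations is complete \cite[Section 2]{JKLS}. They also announced a real analogue, based on the quantifier elimination of Rolin and Servi \cite{RS}, and explained that it does not directly settle the complex question, because real blow-ups destroy the complex structure. As far as we know, the question has remained open.

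We answer it positively, for every $\cA$, at every point, and in its original form without parameters (Theorem A). Monomial division turns out to follow from the other operations, and the only blow-downs required have centres of codimension two. We then show that, if parameters and monomial division are allowed, the deramifications and blow-downs can all be postponed to the end of the construction (Theorem B). In particular, functions of one variable need no blow-downs. Finally, no further shortening of the list of new operations is possible (Theorem C): the functions
\[
\sum_{w^p=z}e^w\quad(p\text{ prime})\qquad\text{and}\qquad\sum_{w^5+z_1w+z_2=0}e^w
\]
are locally definable from $\exp$, but the first needs a deramification of order divisible by $p$, and the second needs a blow-down. The examples for deramification and blow-downs in \cite{JKLS} come from a Baire category argument, and the difficulty of finding explicit ones is pointed out there.

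\medskip

Here are the ideas of the proofs, together with their sources.

For Theorem A, Gabrielov's theorem of the complement \cite{Gab} and real resolution of singularities parametrize the graph of a definable function $f$. After complexification, this gives finitely many holomorphic maps $\phi_j$, whose images cover a neighbourhood of the given point, such that $\phi_j$ and $f\circ\phi_j$ are obtained by our operations. The main step is to recover $f$ from these data. We show that, after \emph{complex} blow-ups and ramifications of the target, one of the $\phi_j$ has a local section at each point. The resolution procedure is that of Bierstone and Milman \cite{BM}, in the style of \cite{RSW,RS}. The construction of sections is modelled on the elimination of Denef and van den Dries \cite{DvdD}. It is close in spirit to local flattening \cite{HLT} and to the monomialization of quasianalytic morphisms \cite{BB}, although we use neither. What makes elimination possible here is that symmetric functions of the roots of a Weierstrass polynomial can be recovered by deramifications and blow-downs.

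For Theorem B, the difficulty is to move the extraction of an implicit function past a blow-down. We do this by successive approximation, much as one treats immediate extensions of valued fields.

For Theorem C, we use derivations which respect a given family of functions, a tool introduced in this context by Wilkie \cite{Wil} and combined with Ax's work \cite{Ax} by Jones, Kirby and Servi \cite{JKS}. Our derivation respects $\exp$ only on a chosen subfield of the algebraic closure of a field of meromorphic germs. The obstructions then come from ramification and from the insolubility of the quintic.

\medskip

Section \ref{sec:defs} contains the definitions and the precise statements, and Section \ref{sec:trees} the facts about resolution that we need. Theorem A is proved with parameters in Section \ref{sec:descent}, and the parameters are removed in Section \ref{sec:param}. Sections \ref{sec:normal} and \ref{sec:indep} are devoted to Theorems B and C.

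\section{Main definitions and results}\label{sec:defs}

Our notation follows \cite{JKLS}. By a \textbf{sheaf} we mean a collection $\cG$ of holomorphic functions on open subsets of the spaces $\CC^n$, closed under restriction and gluing. Its set of germs at $a$ is $\cG_a$, and $\cO$ is the sheaf of all holomorphic functions. A map belongs to $\cG$ if its components do. We allow $n=0$, identifying functions on $\CC^0$ with constant functions, and we write $z=(z',z_n)$.

Given a sheaf $\cA$, let $\RR_{\cA\upharpoonright}$ be the expansion of the real ordered field by the real and imaginary parts of all restrictions $f|_\Delta$, where $f\in\cA$ and $\Delta$ is an open box with Gaussian rational corners, relatively compact in the domain of $f$.

\begin{defn}
A holomorphic function is \textbf{locally definable} from $\cA$ if its restrictions to all such boxes are definable in $\RR_{\cA\upharpoonright}$ with parameters. It is \textbf{locally $\emptyset$-definable} from $\cA$ if no parameters are needed. These functions form sheaves $\cF$ and $\cF^\emptyset$, respectively.
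\end{defn}

\begin{defn}
\textbf{Wilkie's operations} on germs are composition, partial differentiation, Schwarz reflection $f\mapsto f^*$, where $f^*(z)=\overline{f(\bar z)}$, and extraction of implicit functions. The last sends $f\in\cO_a$, with $f(a)=0$ and $\partial_nf(a)\neq0$, to the germ $\varphi\in\cO_{a'}$ with $\varphi(a')=a_n$ and $f(z',\varphi(z'))=0$. A \textbf{system} is a sheaf which contains the polynomials over $\QQ(i)$ and is stable under Wilkie's operations.
\end{defn}

By means of implicit functions, a system contains the algebraic constants, the reciprocals and roots of its units, and the inverses of its local biholomorphisms.

\begin{defn}
We consider the following closure conditions on a set $\cG$ of germs. In each of them, $n$, $a\in\CC^n$ and $f\in\cO_a$ are arbitrary.
\begin{itemize}
\item[\Mon] \textbf{Monomial division.} If $a_n=0$ and $z_nf\in\cG_a$, then $f\in\cG_a$.
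\item[\Der{m}] \textbf{Deramification.} If $a_n=0$ and $f(z',z_n^m)\in\cG_a$, then $f\in\cG_a$.
\item[\Bl{k}] \textbf{Blow-down.} Let $\pi$ be the blow-up of $Z=\{z_{n-k+1}=\dots=z_n=0\}$, and let $a\in Z$. If the germs of $f\circ\pi$ at all points of $\pi^{-1}(a)$, read in the standard charts, belong to $\cG$, then $f\in\cG_a$.
\end{itemize}
A system is \textbf{complete} if it satisfies \Bl{2}, and \Der{p} for every prime $p$. It then satisfies \Der{m} for all $m\geq1$.
\end{defn}

Let $\cB^\emptyset$ be the smallest system containing $\cA$. Imposing cumulatively \Mon, all the \Der{m}, and all the \Bl{k}, we obtain systems $\cC^\emptyset$, $\cD^\emptyset$ and $\cE^\emptyset$. Adding all complex constants to $\cA$ gives $\cB,\cC,\cD,\cE$ in the same way. Every operation preserves local $\emptyset$-definability, so
\[
\cB^\emptyset\subseteq\cC^\emptyset\subseteq\cD^\emptyset\subseteq\cE^\emptyset\subseteq\cF^\emptyset,\qquad
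\cB\subseteq\cC\subseteq\cD\subseteq\cE\subseteq\cF .
\]
Since the fibres of a blow-up are compact, each germ of $\cE^\emptyset$ has a representative obtained by finitely many operations on functions.

\begin{rem}
These are the sheaves of \cite{JKLS}. There, division and deramification are also allowed along a hyperplane $z_n=a_n$. But if a non-zero germ of a system vanishes on that hyperplane, then, by specializing $z'$ to a Gaussian rational point and differentiating, we find a germ with a simple zero at $a_n$. So $a_n$ is a constant of the system, and we can translate. For deramification, apply this to the derivative in $z_n$. Also, \cite{JKLS} allows any smooth centre defined by equations in $\cG$. We understand these equations to be nonsingular, so that a change of coordinates in $\cG$ reduces the blow-down to \Bl{k}.
\end{rem}

Wilkie's conjecture was that $\cB^\emptyset=\cF^\emptyset$. It is shown in \cite{JKLS} that each of the first three inclusions in either chain can be strict, and the question raised there is whether $\cE^\emptyset=\cF^\emptyset$.

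\begin{thmA}[Completeness]
For every $\cA$, the sheaf $\cF^\emptyset$ is the smallest complete system containing $\cA$. In particular, $\cE^\emptyset=\cF^\emptyset$ and $\cE=\cF$.
\end{thmA}

The second theorem requires one more definition.

\begin{defn}\label{def:tree}
Let $\cG$ be a system containing all constants, and let $\KK$ be $\CC$ or $\RR$. Let $R_n$ be the ring of germs of $\cG$ at $0\in\CC^n$ with Taylor coefficients in $\KK$, and $\mm_n$ the ideal of those vanishing at $0$. An \textbf{elementary family} is a set of germs $(\KK^n,0)\to(\KK^n,0)$ of one of the following kinds.
\begin{enumerate}
\item A single invertible germ with components in $\mm_n$.
\item The germ which replaces $x_i$ by $x_i^m$, together, if $\KK=\RR$, with the germ which replaces $x_i$ by $-x_i^m$.
\item For fixed $i\neq j$, the family $\{\pi_\lambda:\lambda\in\KK\cup\{\infty\}\}$, where $\pi_\lambda$ replaces $x_j$ by $x_i(\lambda+x_j)$ for $\lambda\in\KK$, and $\pi_\infty$ replaces $x_i$ by $x_ix_j$.
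\end{enumerate}
The \textbf{$\cG$-trees} are generated inductively by two rules. The set $\{\mathrm{id}\}$ is a tree. If $\Phi$ is an elementary family and $T_\phi$ is a tree for each $\phi\in\Phi$, then $\{\phi\circ\rho:\phi\in\Phi,\ \rho\in T_\phi\}$ is a tree. The elements of a tree are its \textbf{branches}, and a germ is \textbf{admissible} if it is a branch of some tree. Unless stated otherwise, $\KK=\CC$.
\end{defn}

\begin{thmB}[Normal form]
A germ $f\in\cO_a$ belongs to $\cF_a$ if and only if there is a $\cC$-tree $T$ such that $f(a+\rho)\in\cC_0$ for every $\rho\in T$.

In particular, if $a\in\CC$, then $f\in\cF_a$ if and only if $f(a+z^m)\in\cC_0$ for some $m\geq1$. Moreover, $\cD_a=\cF_a$ and $\cD^\emptyset_a=\cF^\emptyset_a$ for every $a\in\CC$.
\end{thmB}

\begin{thmC}[Independence]
Let $\cA=\{\exp\}$. Counting roots with multiplicity, set
\[
f_p(z)=\sum_{w^p=z}e^w=p\sum_{k\geq0}\frac{z^k}{(pk)!},\qquad
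q(z_1,z_2)=\sum_{w^5+z_1w+z_2=0}e^w .
\]
These entire functions belong to $\cF^\emptyset$.
\begin{enumerate}
\item If $p$ is prime, the germ of $f_p$ at $0$ is not in the smallest system which contains $\exp$ and all constants, and satisfies \Mon, all the \Bl{k}, and \Der{m} for all $m$ prime to $p$.
\item The germ of $q$ at $0$ is not in $\cD_0$.
\end{enumerate}
\end{thmC}

For example, $\cosh\sqrt z\in\cD^\emptyset_0\setminus\cC_0$. Together with \cite[Theorem A]{JKLS}, our results show that $\cB\subsetneq\cC\subsetneq\cD\subsetneq\cE=\cF$ when $\cA=\{\exp\}$, and likewise without parameters.

Two simple observations will be used throughout.

\begin{lem}\label{lem:M}
A system which satisfies \Der{2} satisfies \Mon.
\end{lem}

\begin{proof}
Let $g=z_nf\in\cG_a$, with $a_n=0$. The germ $w\,(g(z',t+w)-g(z',t-w))$ is even in $w$, so it equals $H(z',t,w^2)$ for a germ $H(z',t,u)$ of $\cG$. Differentiate with respect to $w$, divide by $w$, and put $t=w=z_n/2$. This gives
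\[
2\,\partial_uH(z',z_n/2,z_n^2/4)=2f(z)+\partial_ng(z)+\partial_ng(z',0).
\]
Hence $f\in\cG_a$.
\end{proof}

\begin{lem}\label{lem:interior}
Let $\cH$ be a set of germs which contains all polynomial germs and is stable under Wilkie's operations. The functions all of whose germs lie in $\cH$ form a system $\cH^\circ$. If $\cH$ satisfies one of the conditions \Mon, \Der{m}, \Bl{k}, then so does $\cH^\circ$.
\end{lem}

\begin{proof}
If one of Wilkie's operations applies at a point, it applies at the corresponding nearby points. Now suppose that $f$ is obtained at $a$ from germs of $\cH^\circ$ by one of the other operations. At points near $a$ on the hyperplane or centre, the same operation applies; for \Bl{k} this uses the properness of $\pi$. At the other points near $a$, we obtain $f$ by dividing by a unit or composing with a local inverse of a polynomial map.
\end{proof}

\section{Blow-ups and ramifications}\label{sec:trees}

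In this section, $\cG$ is a system which contains all constants and satisfies \Mon. The arguments are adaptations of classical ones \cite[Section 4]{BM}, \cite[Section 2]{RSW}. We give them in order to see that only the permitted operations occur.

Trees can be \emph{grafted}: if $T$ is a tree and $T_\rho$ is a tree for each $\rho\in T$, then $\{\rho\circ\sigma:\rho\in T,\ \sigma\in T_\rho\}$ is a tree. A tree in the variables $x$ is also a tree in the variables $(x,y)$, acting trivially on $y$. The Jacobian of an admissible germ is not identically zero, so non-zero germs remain non-zero after composition with it. The phrase ``after a tree'' will mean that we compose with an arbitrary branch of a suitable tree and keep the same notation. Successive trees are then grafted.

\begin{lem}\label{lem:tree}
Let $T$ be a tree.
\begin{enumerate}
\item Let $\KK$ be $\RR$ or $\CC$. For each $\rho\in T$, let $U_\rho$ be a neighbourhood of $0\in\KK^n$ on which $\rho$ is defined. Then finitely many of the sets $\rho(U_\rho)$ cover a neighbourhood of $0$.
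\item Let $\KK=\CC$ and let $\cG$ be complete. If $f\in\cO_0$ and $f\circ\rho\in R_n$ for all $\rho\in T$, then $f\in R_n$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $T$, it suffices to consider an elementary family. Then (1) is clear for the first two kinds, and follows from the properness of the blow-up for the third. For (2), use inverse maps, \Der{m} and \Bl{2}, respectively.
\end{proof}

A germ is \textbf{normal} if it is a monomial times a unit. We shall repeatedly use the Tschirnhaus transformation. Let $h(x,y)$ be a germ in one of the rings $R_n$, where $y$ is a single variable, and suppose that $h(0,y)$ has order $d$, with $1\leq d<\infty$. Let $c(x)$ be the implicit function of $\partial_y^{d-1}h$. After replacing $y$ by $c(x)+y$, we have
\begin{equation}\label{eq:tsch}
h=u(x,y)\,y^d+\sum_{i=2}^da_i(x)\,y^{d-i},\qquad u(0)\neq0,\quad a_i(0)=0.
\end{equation}
All these germs belong to $\cG$. We shall also use the following fact.
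\begin{itemize}
\item[$(\dagger)$] If a non-zero polynomial $P(Y)$ of degree at most $d$ has no term in $Y^{d-1}$, and has a root $\lambda$ of multiplicity $d$, then $\lambda=0$ and $P$ is a multiple of $Y^d$.
\end{itemize}

\begin{prop}\label{prop:mon}
Let $\KK$ be $\RR$ or $\CC$, let $g_1,\dots,g_r\in R_n$, and let $k\geq1$. After a tree, the non-zero $g_i$ are normal, they are totally ordered by divisibility, and all the exponents of their monomials are divisible by $k$.
\end{prop}

\begin{proof}
Factors of a normal germ are normal. If $g$, $h$ and $g-h$ are normal, then one of $g,h$ divides the other. So it suffices to make one non-zero germ $g$ normal, namely the product of the non-zero $g_i$ and $g_i-g_j$, and then to ramify every variable with order $k$.

We use induction on $n$, the case $n\leq1$ being trivial. Write the variables as $(x,y)$, with $y$ a single variable. After a linear change of coordinates, $g(0,y)\not\equiv0$. We treat, by induction on $d$, all germs $g=e(x)h(x,y)$ such that $0\neq e\in R_{n-1}$, $h\in R_n$ and $h(0,y)$ has order $d$. If $d=0$, we only have to make $e$ normal. If $d\geq1$, we put $h$ in the form \eqref{eq:tsch}. If all the $a_i$ are zero, we again only have to make $e$ normal.

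Otherwise, apply the proposition in dimension $n-1$ to $e$ and the $a_i^{d!/i}$, with $k=d!$. Then $e$ is normal and
\begin{equation}\label{eq:prep}
h=u\,y^d+\sum_{i=2}^dx^{i\mu}b_i(x)\,y^{d-i},
\end{equation}
where $\mu\neq0$ is a multi-index, $b_i\in R_{n-1}$, and some $b_i$ is a unit. We now use induction on $|\mu|$. Choose $j$ with $\mu_j>0$, write $x^\mu=x_jx^{\mu'}$, and blow up $\{x_j=y=0\}$. In all charts, $e$ remains normal. In the chart $x_j\mapsto x_jy$, the germ $h$ becomes $y^d$ times a unit. In the chart $y\mapsto x_j(\lambda+y)$, it becomes $x_j^d\tilde h$, where
\[
\tilde h=u(x,x_j(\lambda+y))(\lambda+y)^d+\sum_{i=2}^dx^{i\mu'}b_i(x)(\lambda+y)^{d-i}.
\]
If $\mu'\neq0$ and $\lambda\neq0$, then $\tilde h$ is a unit. If $\mu'\neq0$ and $\lambda=0$, it has the form \eqref{eq:prep}, with $|\mu'|<|\mu|$. If $\mu'=0$, then $\tilde h(0,y)$ has order less than $d$ by $(\dagger)$, since some $b_i(0)\neq0$. In each case we are done.
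\end{proof}

For the rest of the section, $\KK=\CC$.

\begin{lem}\label{lem:content}
Let $U\subseteq\CC^n$ and $D\subseteq\CC^m$ be polydiscs, with $0\in U$, and let $H(x,y)$ be a non-zero function of $\cG$ on $U\times D$. After a tree in $x$, and on shrinking $U$, we have $H=x^\mu H'$, where $H'\in\cG$ is defined on $U\times D$ and $H'(0,\cdot)\not\equiv0$.
\end{lem}

\begin{proof}
Expand $H=\sum_\beta c_\beta(x)(y-b)^\beta$ at the centre $b$ of $D$. The $c_\beta$ lie in $R_n$, and finitely many of them generate the same ideal of $\CC\{x\}$ as all of them. Apply Proposition \ref{prop:mon} to these. Then one of the $c_\beta$ is $x^\mu$ times a unit, and $x^\mu$ divides every $c_\beta$. So $H'=H/x^\mu$ is holomorphic and $H'(0,\cdot)\not\equiv0$. It belongs to $\cG$ by \Mon.
\end{proof}

\begin{lem}\label{lem:roots}
Let $h(x,y)\in R_{n+1}$, and suppose that $h(0,y)$ has finite order $d$. After a tree in $x$, there are $\eta_1,\dots,\eta_d\in\mm_n$ such that the Weierstrass polynomial of $h$ is $\prod_k(y-\eta_k(x))$.
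\end{lem}

\begin{proof}
We use induction on $d$, and may assume \eqref{eq:tsch}. If all the $a_i$ vanish, take $\eta_k=0$. Otherwise, after a tree in $x$, we have \eqref{eq:prep}. Then $h(x,x^\mu y)=x^{d\mu}\tilde h(x,y)$, where
\[
\tilde h=u(x,x^\mu y)\,y^d+\sum_{i=2}^db_i(x)\,y^{d-i}
\]
belongs to $\cG$ near $\{0\}\times\CC$. The polynomial $\tilde h(0,y)$ has degree $d$, and by $(\dagger)$ its roots have multiplicity less than $d$. Apply the inductive hypothesis at each of these roots in turn. We obtain germs $\tilde\eta_1,\dots,\tilde\eta_d\in R_n$ which are zeros of $\tilde h(x,\cdot)$, listed with multiplicity. These trees transform $x^\mu$ into a non-zero germ $r\in\mm_n$. Put $\eta_k=r\tilde\eta_k$. For small $x$ with $r(x)\neq0$, the $\eta_k(x)$ are the $d$ zeros of $h(x,\cdot)$ near $0$, with multiplicity. The factorization follows by continuity.
\end{proof}

\section{Descent}\label{sec:descent}

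Here we prove Theorem A for systems which contain all constants. The key fact is that, after a tree, a system of equations either has a solution in $\cG$ or generically has no solution.

\begin{prop}\label{prop:sections}
Let $\cG$ be a complete system containing all constants. Let $U\subseteq\CC^n$ be a neighbourhood of $0$, let $D\subseteq\CC^m$ be open, and let $K\subseteq D$ be compact. Let $G=(G_1,\dots,G_r)$ be a map of $\cG$ on $U\times D$. Then there is a tree in dimension $n$, each branch $\rho$ of which has one of the following properties.
\begin{itemize}
\item[(S)] There is a germ $s:(\CC^n,0)\to D$ in $\cG$ such that $G(\rho(x),s(x))\equiv0$.
\item[(N)] There is a non-zero holomorphic germ $\gamma$ such that $G(\rho(x),\cdot)$ has no zero in $K$ whenever $x$ is small and $\gamma(x)\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Call $(G,K,D)$ \emph{settled} if the conclusion holds, and write $G^\sigma(x,y)=G(\sigma(x),y)$. Both (S) and (N) pass from $\rho$ to $\rho\circ\sigma$ when $\sigma$ is admissible. Grafting therefore gives two reductions.
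\begin{enumerate}
\item[(a)] If $(G^\sigma,K,D)$ is settled for all branches $\sigma$ of some tree, then $(G,K,D)$ is settled.
\item[(b)] Suppose that $K\subseteq K_1\cup\dots\cup K_l$, with $K_j\subseteq D_j\subseteq D$. If $(G^\sigma,K_j,D_j)$ is settled for every $j$ and every admissible $\sigma$, then $(G,K,D)$ is settled.
\end{enumerate}

We use induction on $m$. If $m=0$, then (S) holds if the germ of $G$ is zero, and (N) holds otherwise. Let $m\geq1$. By (b), we may assume that $U$ and $D$ are polydiscs. If $G\equiv0$, then (S) holds, so suppose that $G_1\not\equiv0$. By (a) and Lemma \ref{lem:content}, we may assume that $G_1=x^\mu H$, with $H(0,\cdot)\not\equiv0$. It suffices to settle the system in which $H$ replaces $G_1$: in (S) we can keep $s$, and in (N) we multiply $\gamma$ by $\rho^\mu$. So we may assume that $G_1(0,\cdot)\not\equiv0$.

Fix $b\in K$. In suitable affine coordinates $y=(y',y_m)$ centred at $b$, the germ $G_1(0,0,y_m)$ has finite order $d\geq0$. Choose a small polydisc $U'\times D'\times D''\subseteq U\times D$ around $(0,b)$ on which Weierstrass preparation holds for $G_1$. Thus, for $(x,y')\in U'\times D'$, the function $G_1(x,y',\cdot)$ has exactly $d$ zeros $\eta_1,\dots,\eta_d$ in $D''$. Define $E=(E_\nu)$ by
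\begin{equation}\label{eq:elim}
\sum_\nu E_\nu(x,y')\,t^\nu=\prod_{k=1}^d\ \sum_{l=1}^rG_l(x,y',\eta_k)\,t^l .
\end{equation}
Being symmetric in the $\eta_k$, the $E_\nu$ are holomorphic. Moreover, $E(x,y')=0$ if and only if $G(x,y',\cdot)$ has a zero in $D''$.

By Lemma \ref{lem:roots}, after a tree in the variables $(x,y')$, the $\eta_k$ belong to $\cG$, and hence so do the $E_\nu$. By Lemma \ref{lem:tree}(2), the germs of the $E_\nu$ themselves belong to $\cG$. Shrinking $U'$ and $D'$, we may assume that $E\in\cG$ on $U'\times D'$.

Let $K'\times K''\subseteq D'\times D''$ be a compact neighbourhood of $b$. Finitely many such sets cover $K$. So by (b), it remains to settle $(G^\sigma,K'\times K'',D'\times D'')$ for every admissible $\sigma$. By induction, some tree settles $(E^\sigma,K',D')$. Let $\rho$ be one of its branches. If (N) holds for $E^\sigma$, it holds for $G^\sigma$.

Suppose instead that $E^\sigma(\rho(x),s'(x))\equiv0$, for a germ $s'$ of $\cG$ with values in $D'$. Apply Lemma \ref{lem:roots} to $G_1^\sigma(\rho(x),s'(x),y_m)$, successively at each of its zeros in $\{0\}\times D''$. After this further tree, its $d$ zeros in $D''$ are germs $\eta_k(x)$ of $\cG$. The product in \eqref{eq:elim} now vanishes in the integral domain $\CC\{x\}[t]$, so one of its factors vanishes. For the corresponding $k$, the germ $s=(s',\eta_k)$ gives (S).
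\end{proof}

\begin{prop}\label{prop:descent}
Let $\cG$ be a complete system containing all constants, and let $f$ be holomorphic on an open neighbourhood $V$ of $a\in\CC^n$. Let $\phi_j:D_j\to V$ be finitely many maps of $\cG$ such that $f\circ\phi_j\in\cG$. Suppose that there are compact sets $K_j\subseteq D_j$ such that $\bigcup_j\phi_j(K_j)$ is a neighbourhood of $a$. Then the germ of $f$ at $a$ belongs to $\cG_a$.
\end{prop}

\begin{proof}
We may take $a=0$. Apply Proposition \ref{prop:sections} successively to the maps $\phi_j(y)-x$. We obtain a tree each branch $\rho$ of which satisfies (S) or (N) for each $j$. For small $x$, the point $\rho(x)$ lies in some $\phi_j(K_j)$, so (N) cannot hold for all $j$. Hence $\rho=\phi_j\circ s$ for some $j$ and some germ $s$ of $\cG$, and $f\circ\rho=(f\circ\phi_j)\circ s\in\cG$. Now apply Lemma \ref{lem:tree}(2).
\end{proof}

The only model theory we need is the following result. Note that it adds no constants to the language.

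\begin{thm}[Gabrielov \cite{Gab}]\label{thm:gab}
Let $\Phi$ be a family of real functions, each analytic near some cube $[0,1]^k$, and suppose that $\Phi$ is closed under partial differentiation. Then the expansion of the real ordered field by the restrictions of these functions to their cubes is model complete.
\end{thm}

Call a holomorphic function \emph{real} if it takes real values at real points. Given a system $\cG$, a \textbf{basic set} is a set
\[
X=\{x\in B: g_0(x)=0,\ g_1(x)>0,\dots,g_r(x)>0\},
\]
where $B\subseteq\RR^N$ is a compact box with rational corners, and the $g_i$ are real functions of $\cG$ defined near $B$. The \emph{defining functions} of $X$ are the $g_i$ together with the affine functions which define the faces of $B$. Near $B$, membership of $X$ depends only on their signs.

\begin{lem}\label{lem:gab}
Let $\cG$ be any system. Every bounded set which is $\emptyset$-definable in $\RR_{\cG\upharpoonright}$ is a finite union of coordinate projections of basic sets.
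\end{lem}

\begin{proof}
For $g\in\cG$ and real $x,y$, we have $\operatorname{Re}g(x+iy)=\frac12(g(x+iy)+g^*(x-iy))$. The right-hand side is a real function of $\cG$, and the imaginary part is treated similarly. So, after rational rescalings, Theorem \ref{thm:gab} gives an existential definition of our set in terms of restricted real functions of $\cG$.

By introducing new variables, write this definition as a disjunction of existentially quantified conjunctions of polynomial sign conditions and of conditions $u\in[0,1]^k$, $v=g(u)$, where $u$ and $v$ consist of variables. The free variables are bounded, and so are those which occur in conditions of the second type. For each other variable $w$, distinguish the cases $|w|\leq1$ and $|w|>1$. In the second case, substitute $w=1/w'$, with $0<|w'|<1$, and clear denominators by even powers of $w'$.
\end{proof}

\begin{prop}\label{prop:withconst}
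A complete system $\cG$ which contains all constants contains every holomorphic function locally definable from $\cG$.
\end{prop}

\begin{proof}
Let $f$ be such a function, with domain $V\subseteq\CC^n$, and let $a\in V$. Let $\Delta\ni a$ be a box with Gaussian rational corners, relatively compact in $V$. As $\cG$ contains the constants, Lemma \ref{lem:gab} shows that the graph of $f|_\Delta$ is the union of the projections to $\RR^{2n+2}$ of finitely many basic sets. Let $X\subseteq B\subseteq\RR^N$ be one of them.

For each $b\in B$, apply Proposition \ref{prop:mon}, with $\KK=\RR$, to the germs at $b$ of the defining functions of $X$. For each branch $\rho$, put $\xi=b+\rho$, and consider the holomorphic maps
\[
\phi=(\xi_1+i\xi_2,\dots,\xi_{2n-1}+i\xi_{2n}),\qquad\psi=\xi_{2n+1}+i\xi_{2n+2}.
\]
For small $\eps>0$, they belong to $\cG$ on the polydisc $P$ of radius $2\eps$, and $\xi^{-1}(X)\cap[-\eps,\eps]^N$ is a union of quadrants. Here a \emph{quadrant} is a subset of $[-\eps,\eps]^N$ obtained by prescribing the sign $-$, $0$ or $+$ of each coordinate. If this union is non-empty, then $\phi(0)\in\overline\Delta$, and we choose $\eps$ so small that also $\phi(P)\subseteq V$.

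Let $Q$ be one of these quadrants, and let $D$ be the intersection of $P$ with the complex span of $Q$. We have $\psi=f\circ\phi$ on $Q$, which contains a non-empty open subset of the real points of $D$. By the identity theorem, $\psi=f\circ\phi$ on $D$. So both $\phi|_D$ and $f\circ\phi|_D$ belong to $\cG$.

By Lemma \ref{lem:tree}(1) and the compactness of $B$, finitely many of the sets $\xi(Q)$ cover $X$. Letting $X$ vary, we see that finitely many of the sets $\phi(\overline Q)$ cover $\Delta$. Proposition \ref{prop:descent} now shows that the germ of $f$ at $a$ lies in $\cG_a$.
\end{proof}

\section{Parameters}\label{sec:param}

In this section $\cG$ is an arbitrary system. Let $\cG^+$ be the sheaf whose germs at $a$ are the germs $g(\cdot,c)$, with $c\in\CC^k$ for some $k$, and $g\in\cG_{(a,c)}$. It is a system containing $\cG$ and all constants, because Wilkie's operations can be performed with extra variables. We shall apply Proposition \ref{prop:withconst} to $\cG^+$ and then return to $\cG$.

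Call $e\in\CC^k$ \textbf{generic} if every germ in $\cG_e$ which vanishes at $e$ is zero. The following type of argument is familiar from \cite{Wil}.

\begin{lem}\label{lem:generic}
Every $c\in\CC^N$ can be written as $h(e)$, where $e\in\CC^k$ is generic and $h$ is a germ of $\cG$ at $e$. If $c$ is real, then $e$ and $h$ can be taken real.
\end{lem}

\begin{proof}
Write $c=h(e)$ with $k$ minimal, taking $e$ and $h$ real in the real case. Suppose that $0\neq g\in\cG_e$ vanishes at $e$. In the real case we may replace $g$ by $g+g^*$ or $i(g-g^*)$, and so assume it real. Replacing $g$ by one of its derivatives and permuting the variables, we may assume that $g(e)=0$ and $\partial_kg(e)\neq0$. If $\varphi$ is the implicit function, then $c=h(e',\varphi(e'))$. This contradicts the minimality of $k$.
\end{proof}

\begin{prop}\label{prop:plus}
If $\cG$ satisfies \Der{m}, or \Bl{2}, then so does $\cG^+$.
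\end{prop}

\begin{proof}
Suppose that $f(z',z_n^m)=g(z,c)$, with $g\in\cG_{(a,c)}$ and $a_n=0$. The germ $\frac1m\sum_{\zeta^m=1}g(z',\zeta z_n,w)$ belongs to $\cG$ and has the form $h(z',z_n^m,w)$. By \Der{m}, we have $h\in\cG$, and $f=h(\cdot,c)$.

Now let $\pi$ be the blow-up of $Z=\{z_{n-1}=z_n=0\}$, and suppose that $f\circ\pi$ belongs to $\cG^+$ along $\pi^{-1}(a)$. Cover this compact fibre by finitely many polydiscs $W_j$ in the standard charts, on which $f\circ\pi=g_j(\cdot,c)$. By concatenating parameters, we may use the same $c$ for all $j$. By Lemma \ref{lem:generic}, we may assume that $c$ is generic. Let $P$ be a polydisc around $c$ such that each $g_j$ belongs to $\cG$ on $W_j\times P$.

In any connected component of $W_j\cap W_l$, choose a point with Gaussian rational coordinates. The Taylor coefficients of $(g_j-g_l)(\cdot,w)$ at that point are functions of $w\in P$ which belong to $\cG$ and vanish at $c$. So they vanish identically, and the $g_j$ glue to a holomorphic function on $(\bigcup_jW_j)\times P$. The union of the $W_j$ contains $\pi^{-1}(U)$ for some neighbourhood $U$ of $a$, and $Z$ has codimension two. By Riemann's extension theorem, the glued function is $g(\pi(\cdot),w)$ for some $g$ holomorphic on $U\times P$. By \Bl{2}, the germ of $g$ at $(a,c)$ lies in $\cG$, and $f=g(\cdot,c)$.
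\end{proof}

\begin{prop}\label{prop:remove}
If $f\in\cG^+$ is locally $\emptyset$-definable from $\cG$, then $f\in\cG$.
\end{prop}

\begin{proof}
Write $f=g(\cdot,c)$ near $a$, with $g\in\cG$. For small boxes $\Delta\ni a$ and $\Delta'\ni c$ with Gaussian rational corners, the set
\[
Y=\{w\in\Delta': g(z,w)=f(z)\text{ for all }z\in\Delta\}
\]
is non-empty, bounded and $\emptyset$-definable in $\RR_{\cG\upharpoonright}$. By Lemma \ref{lem:gab}, it contains the projection of a non-empty basic set $X$. Write a point of $X$ as $h(e)$, with $e$ real and generic and $h$ a real germ of $\cG$. The composite of each defining function of $X$ with $h$ is either identically zero or non-zero at $e$. Hence $h(\tilde e)\in X$ for every real $\tilde e$ close to $e$. Taking $\tilde e$ rational, we obtain a point $\tilde c\in Y$ whose coordinates are constants of $\cG$. So $f=g(\cdot,\tilde c)$ belongs to $\cG$ near $a$.
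\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\cG$ be the smallest complete system containing $\cA$, so that $\cG\subseteq\cE^\emptyset\subseteq\cF^\emptyset$. Let $f\in\cF^\emptyset$. The system $\cG^+$ is complete by Proposition \ref{prop:plus}, so $f\in\cG^+$ by Proposition \ref{prop:withconst}. Then $f\in\cG$ by Proposition \ref{prop:remove}. Thus $\cG=\cE^\emptyset=\cF^\emptyset$. Adding all constants to $\cA$ gives $\cE=\cF$.
\end{proof}

\section{Normal form}\label{sec:normal}

Throughout this section, trees and the rings $R_n$ are taken with respect to $\cC$. Let $\cN$ be the set of germs $f\in\cO_a$, for all $n$ and $a\in\CC^n$, such that $f(a+\rho)\in R_n$ for all branches $\rho$ of some tree. In view of Theorem A, our task is to show that $\cN$ is stable under all the operations. By translation, we may work with germs at the origin.

\begin{lem}\label{lem:lift}
Let $s\in(\mm_n)^m$.
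\begin{enumerate}
\item Let $\Phi$ be an elementary family in dimension $m$. Let $k$ be its order if it is a ramification, and let $k=1$ otherwise. If the components of $s$ satisfy the conclusion of Proposition \ref{prop:mon}, then $s=\phi\circ s'$ for some $\phi\in\Phi$ and $s'\in(\mm_n)^m$.
\item Let $T$ be a tree in dimension $m$. After a tree in dimension $n$, we have $s=\tau\circ s'$ for some $\tau\in T$ and $s'\in(\mm_n)^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear for an invertible germ. For a ramification, $s_i$ has a $k$th root in $\mm_n$. For a blow-up, take $\pi_0$ and $s'=s$ if $s_i=s_j=0$. If $s_i\neq0$ divides $s_j$, take $\pi_\lambda$ with $\lambda=(s_j/s_i)(0)$, and replace $s_j$ by $s_j/s_i-\lambda$. In the remaining case $s_i/s_j\in\mm_n$, and we take $\pi_\infty$ and replace $s_i$ by $s_i/s_j$. Part (2) follows from (1) and Proposition \ref{prop:mon} by induction on $T$.
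\end{proof}

\begin{lem}\label{lem:N}
The set $\cN$ contains $\cC$, satisfies \Der{m} and \Bl{2}, and is stable under Schwarz reflection, composition and partial differentiation. If $g,h\in\cN$, $h\neq0$ and $g/h$ is holomorphic, then $g/h\in\cN$.
\end{lem}

\begin{proof}
The trivial tree shows that $\cC\subseteq\cN$. By grafting, if $f\circ\rho\in\cN$ for all branches $\rho$ of a tree, then $f\in\cN$. This gives \Der{m} and \Bl{2}. The Schwarz reflection of a tree is a tree.

By Lemma \ref{lem:lift}(2), if $f\in\cN$ and $s\in(\mm_n)^m$, then $f\circ s\in\cN$. In particular, $\cN$ is stable under composition with admissible germs. So finitely many germs of $\cN$ can be brought into $R_n$ by a single tree, and stability under composition follows. For a quotient, after a tree we have $g,h\in R_n$ with $h$ normal, and then $g/h\in R_n$ by \Mon. Finally, $\partial_nf$ is obtained by putting $t=0$ in $(f(z',z_n+t)-f(z))/t$.
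\end{proof}

\begin{prop}\label{prop:implicit}
The set $\cN$ is stable under extraction of implicit functions.
\end{prop}

\begin{proof}
Call a germ $\varphi\in\CC\{x\}$ with $\varphi(0)=0$ \emph{bad} if $\varphi\notin\cN$, although
\[
g(x,y)=v(x,y)\,(y-\varphi(x))\in\cN
\]
for some holomorphic unit $v$. We must show that no germ is bad.

A \emph{move} for a bad germ $\varphi$ is a germ
\[
\Lambda(x,y)=(\rho(x),\,c(x)+r(x)y),\qquad\rho\text{ admissible},\quad c\in\mm_n,\quad0\neq r\in R_n,
\]
such that $\varphi\circ\rho=c+r\varphi_\Lambda$ for a holomorphic germ $\varphi_\Lambda\notin\cN$ with $\varphi_\Lambda(0)=0$. In this case
\begin{equation}\label{eq:move}
g\circ\Lambda=r\cdot(v\circ\Lambda)\cdot(y-\varphi_\Lambda),
\end{equation}
so $\varphi_\Lambda$ is bad by Lemma \ref{lem:N}. If $\Lambda'$ is a move for $\varphi_\Lambda$, then $\Lambda\circ\Lambda'$ is a move for $\varphi$. Non-zero germs remain non-zero after composition with a move. There are two ways to produce moves.
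\begin{enumerate}
\item[(i)] Every tree in $x$ has a branch $\rho$ with $\varphi\circ\rho\notin\cN$, and then $(\rho(x),y)$ is a move.
\item[(ii)] If $\varphi=c+r\tilde\varphi$, with $c,r$ as above and $\tilde\varphi$ a holomorphic germ vanishing at $0$, then $\tilde\varphi\notin\cN$, and so $(x,c+ry)$ is a move.
\end{enumerate}
After making a move, we rename $\varphi_\Lambda$ as $\varphi$.

\smallskip
\noindent\emph{Claim 1. For every bad $\varphi$ and every non-zero $h\in R_{n+1}$, there is a move $\Lambda$ such that $h\circ\Lambda$ is a unit times a non-zero germ $e(x)\in R_n$.}

Factors which depend only on $x$ keep this property under moves, so we may discard them. By Lemma \ref{lem:content} and (i), we may then assume that $h(0,y)$ has finite order $d$. We use induction on $d$, the case $d=0$ being trivial. By (ii) with $r=1$, we may assume that $h$ has the form \eqref{eq:tsch}.

The germ $g(x,0)$ belongs to $\cN$ and is a unit times $\varphi$, which is non-zero. By (i), we may assume that $g(x,0)\in R_n$. Using (i) again, apply Proposition \ref{prop:mon} to $g(x,0)^d$ and the $a_i\,g(x,0)^{d-i}$. Then $\varphi$ is normal, so $\varphi=r(1+\tilde\varphi)$, where $r\in\mm_n$ is a non-zero constant times a monomial and $\tilde\varphi(0)=0$. Moreover, the non-zero germs among $r^d$ and the $a_ir^{d-i}$ are normal and totally ordered by divisibility. Let $x^\nu$ be the smallest of their monomials. By (ii), $(x,r+ry)$ is a move, and
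\[
h(x,r+ry)=u(x,r+ry)\,r^d(1+y)^d+\sum_{i=2}^da_ir^{d-i}(1+y)^{d-i}=x^\nu\,\tilde h(x,y),
\]
with $\tilde h\in R_{n+1}$. Since $r(0)=0$, we have $\tilde h(0,y)=P(1+y)$ for a non-zero polynomial $P(Y)$ of degree at most $d$ with no term in $Y^{d-1}$. By $(\dagger)$, the order of $\tilde h(0,y)$ is less than $d$. This proves Claim 1.

\smallskip
\noindent\emph{Claim 2. Let $T$ be a tree in dimension $m$. For every bad $\varphi$ and every $s\in(\mm_{n+1})^m$, there is a move $\Lambda$ such that $s\circ\Lambda=\tau\circ s'$ for some $\tau\in T$ and $s'\in(\mm_{n+1})^m$.}

We use induction on $T$. The trivial tree is clear, so suppose that $T$ is built from an elementary family $\Phi$ and trees $T_\phi$. Applying Claim 1 repeatedly, we make each non-zero component of $s$ a unit times a germ in $x$. Apply Proposition \ref{prop:mon} and (i) to these germs in $x$. By Lemma \ref{lem:lift}(1), we then have $s=\phi\circ s''$ for some $\phi\in\Phi$ and $s''\in(\mm_{n+1})^m$. The inductive hypothesis for $T_\phi$ and $s''$ proves Claim 2.

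\smallskip
Now suppose that $\varphi$ is bad, and let $T$ be a tree with $g\circ\tau\in R_{n+1}$ for all $\tau\in T$. Claim 2, with $s=\mathrm{id}$, gives a move $\Lambda$ such that $g\circ\Lambda\in R_{n+1}$. By (i), we may assume that its coefficient $r$ is normal. By \eqref{eq:move} and \Mon, the germ $(v\circ\Lambda)(y-\varphi_\Lambda)$ lies in $R_{n+1}$. So its implicit function $\varphi_\Lambda$ lies in $R_n\subseteq\cN$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemmas \ref{lem:interior} and \ref{lem:N} and Proposition \ref{prop:implicit}, $\cN^\circ$ is a complete system containing $\cA$ and all constants. By Theorem A, it contains $\cF$. Conversely, every germ of $\cN$ belongs to $\cE=\cF$, by Lemma \ref{lem:tree}(2) applied to $\cE$.

In dimension one, every admissible germ is an $m$th power $\theta(z)^m$, where $m\geq1$ and $\theta\in\mm_1$ has $\theta'(0)\neq0$. So $f\in\cF_a$ implies that $f(a+z^m)\in\cC_0$ for some $m$, which in turn implies that $f\in\cD_a\subseteq\cF_a$. Finally, $\cD\subseteq(\cD^\emptyset)^+$ by Proposition \ref{prop:plus} and Lemma \ref{lem:M}. Hence $\cF^\emptyset_a\subseteq\cD^\emptyset_a$ for $a\in\CC$, by Proposition \ref{prop:remove}.
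\end{proof}

\section{Independence}\label{sec:indep}

It remains to prove Theorem C. The functions $f_p$ and $q$ are entire, being symmetric in the roots. They are locally $\emptyset$-definable from $\exp$, because the roots stay bounded when the coefficients do. For the negative statements, we construct a derivation which is compatible with the permitted operations, but not with the function in question.

Let $A=\CC\{t_1,\dots,t_n\}$, let $M$ be an algebraic closure of its fraction field, and let $\overline A$ be the integral closure of $A$ in $M$. Every finite $A$-subalgebra of $\overline A$ is a local analytic algebra. Thus $\overline A$ is local, with residue field $\CC$; let $\nn$ be its maximal ideal. For $a\in\CC^k$, $g\in\cO_a$ and $u\in a+\nn^k$, Weierstrass division defines an element $g(u)\in A[u]$, compatibly with composition. The derivations $\partial/\partial t_j$ extend uniquely to derivations $D_j$ of $M$. They satisfy the chain rule on the elements $g(u)$, and their common field of constants is $\CC$.

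Let $\Omega$ be the space of K\"ahler differentials of $M$ over $\CC$. For $u\in\nn$, put
\[
\omega_u=\frac{d(e^u)}{e^u}-du\in\Omega .
\]
The map $u\mapsto\omega_u$ is $\QQ$-linear. The next lemma is the main step in Ax's proof of the functional Schanuel conjecture \cite{Ax}, and we recall the argument.

\begin{lem}\label{lem:ax}
If $u_1,\dots,u_N\in\nn$ are linearly independent over $\QQ$, then $\omega_{u_1},\dots,\omega_{u_N}$, $dt_1,\dots,dt_n$ are linearly independent over $M$.
\end{lem}

\begin{proof}
Contraction with $D_j$ kills every $\omega_u$, so it suffices to show that the $\omega_{u_i}$ are independent. Otherwise, take a shortest relation $\sum c_i\omega_{u_i}=0$, with some $c_i=1$. The Lie derivative along $D_j$, given by $a\,db\mapsto D_j(a)\,db+a\,d(D_jb)$, kills every $\omega_u$. By minimality, $D_jc_i=0$ for all $i,j$, so $c_i\in\CC$.

Write the $c_i$ as integer combinations of $\QQ$-linearly independent complex numbers $\gamma_k$. The relation becomes $\sum\gamma_k\omega_{v_k}=0$, where the $v_k\in\nn$ are not all zero. Now \cite[Proposition 4]{Ros} says that, if $\sum\gamma_k\,dw_k/w_k=dw$ in $\Omega$, with $w_k\in M^\times$, $w\in M$ and the $\gamma_k\in\CC$ linearly independent over $\QQ$, then every $w_k$ lies in $\CC$. So all the $e^{v_k}$ are constant. This forces all the $v_k$ to be zero, a contradiction.
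\end{proof}

Fix a field $L$ with $A\subseteq L\subseteq M$, and put $\nn_L=\nn\cap L$.

\begin{lem}\label{lem:delta}
Let $y_1,\dots,y_d\in\nn$ be algebraic over $\CC(t)$, with $y_1\notin L$. There is a derivation $\delta:M\to M$, vanishing on $\CC(t)$, such that $\delta(e^u)=e^u\,\delta u$ for all $u\in\nn_L$, and $\delta(\sum_ie^{y_i})\neq0$.
\end{lem}

\begin{proof}
Choose a $\QQ$-linear map $\ell:\nn\to\QQ$ which vanishes on $\nn_L$ and has $\ell(y_1)=1$. By Lemma \ref{lem:ax}, some $M$-linear form on $\Omega$ sends each $dt_j$ to $0$ and each $\omega_u$ to $\ell(u)$. The corresponding derivation $\delta$ vanishes on $\CC(t)$, and hence on the $y_i$. It satisfies $\delta(e^u)=e^u(\delta u+\ell(u))$ for all $u\in\nn$.

For each value $c$ taken by $\ell$ on the $y_i$, let $S_c=\sum_{\ell(y_i)=c}e^{y_i}$. Then $\delta S_c=cS_c$, and $S_c\neq0$ because its residue is a positive integer. As eigenvectors of $\delta$ with distinct eigenvalues, the $S_c$ are linearly independent over $\CC$. Since the value $c=1$ occurs, $\delta(\sum_ie^{y_i})=\sum_ccS_c\neq0$.
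\end{proof}

Fix such a derivation $\delta$. For $g\in\cO_a$ and $u\in a+\nn_L^k$, set
\[
\eps_u(g)=\delta(g(u))-\sum_j\partial_jg(u)\,\delta u_j .
\]
The map $\eps_u$ is $\CC$-linear and vanishes on polynomials. For germs $g,h$, and for a germ of a map $\phi=(\phi_i)$, we have
\begin{align}
\eps_u(gh)&=g(u)\,\eps_u(h)+h(u)\,\eps_u(g),\label{eq:leibniz}\\
\eps_u(g\circ\phi)&=\eps_{\phi(u)}(g)+\sum_i\partial_ig(\phi(u))\,\eps_u(\phi_i).\label{eq:chain}
\end{align}
Here $\phi(u)$ has coordinates in $A[u]\subseteq L$. Let $\cH$ be the set of germs $g\in\cO_a$, for all $k$ and $a\in\CC^k$, such that $\eps_u(\partial^\beta g)=0$ for all multi-indices $\beta$ and all $u\in a+\nn_L^k$.

\begin{lem}\label{lem:H}
The set $\cH$ contains the germs of polynomials and of $\exp$. It is stable under differentiation, composition and extraction of implicit functions, and it satisfies \Mon. It satisfies \Der{m} if every element of $L$ has an $m$th root in $L$. It satisfies all the \Bl{k} if $n=1$.
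\end{lem}

\begin{proof}
The first assertion follows from the choice of $\delta$, and stability under differentiation is built into the definition. Stability under composition follows from \eqref{eq:leibniz} and \eqref{eq:chain}.

Let $\varphi$ be the implicit function of $g\in\cH$, a germ in $N$ variables. Applying \eqref{eq:chain} to $g(z',\varphi)=0$ gives $\partial_Ng(u,\varphi(u))\,\eps_u(\varphi)=0$, so $\eps_u(\varphi)=0$. Each derivative of $\varphi$ is a polynomial in the germs $(\partial^\beta g)(z',\varphi)$, divided by a power of the unit $(\partial_Ng)(z',\varphi)$. So it too is killed by $\eps_u$.

We treat the remaining conditions together. Let $f\in\cO_a$ be a germ in $N$ variables which satisfies the hypothesis of one of them, and let $Z$ be the corresponding hyperplane or centre. Let $g$ denote $z_Nf$ in the case of \Mon. In the other cases, let $g=f\circ\tau$, where $\tau$ is the ramification or a standard chart of the blow-up. Fix $\beta$ and $u\in a+\nn_L^N$.

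Suppose first that $u$ satisfies the equations of $Z$. Write $u=(\hat u,0)$, with $\hat z$ the coordinates on $Z$. By \eqref{eq:chain}, $\eps_u(\partial^\beta f)=\eps_{\hat u}((\partial^\beta f)(\hat z,0))$. The passage from $f$ to $g$ takes distinct monomials in the remaining variables to distinct monomials. So $(\partial^\beta f)(\hat z,0)$ is a constant multiple of some $(\partial^{\beta'}g)(\hat z,0)$, which lies in $\cH$. Thus $\eps_u(\partial^\beta f)=0$.

Now suppose that $u$ does not satisfy the equations of $Z$. For \Mon, the germ $z_N^{|\beta|+1}\partial^\beta f$ is a polynomial in $z_N$ and the derivatives of $g$. Since $u_N\neq0$, we conclude by \eqref{eq:leibniz}.

In the other cases we can write $u=\tau(v)$, where $v$ has coordinates in $\overline A\cap L$ and its residue lies over $a$. For \Der{m}, take an $m$th root of $u_N$. For \Bl{k} with $n=1$, the ring $\overline A$ is the valuation ring of the field of convergent Puiseux series, and we use the chart belonging to a coordinate of least valuation among the last $k$ coordinates of $u$. In both cases, the Jacobian $J$ of $\tau$ satisfies $J(v)\neq0$. For large $l$, the germ $J^l\cdot((\partial^\beta f)\circ\tau)$ is a polynomial in the coordinates and the derivatives of $g$. Hence \eqref{eq:chain} and \eqref{eq:leibniz} give $\eps_u(\partial^\beta f)=\eps_v((\partial^\beta f)\circ\tau)=0$.
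\end{proof}

\begin{proof}[Proof of Theorem C]
Schwarz reflection commutes with the other operations and fixes $\exp$. So $\{g:g\in\cH\text{ and }g^*\in\cH\}$ has all the properties in Lemma \ref{lem:H}, and is also stable under reflection. By Lemma \ref{lem:interior}, $\cH$ therefore contains a system which contains $\exp$ and all constants, and satisfies the closure conditions given by Lemma \ref{lem:H}.

On the other hand, suppose that $f\in A$ equals $\sum_ie^{y_i}$, with the $y_i$ as in Lemma \ref{lem:delta}. Taking $u=t$, we find $\eps_t(f)=\delta f\neq0$, so $f\notin\cH$. It remains to choose $L$ and the $y_i$.

For (1), let $n=1$, and let $L$ be the field of convergent Puiseux series whose exponents have denominators prime to $p$. It is closed under $m$th roots for $m$ prime to $p$, and it contains no $p$th root of $t$. Take the $y_i$ to be the $p$th roots of $t$, so that $f=f_p$.

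For (2), let $n=2$, and let $L$ be the compositum of all finite solvable Galois extensions of the fraction field of $A$. It is closed under all roots. Take the $y_i$ to be the roots of $Y^5+t_1Y+t_2$, so that $f=q$. For small $t_1\neq0$, the polynomial $Y^5+t_1Y$ has four simple critical points, with distinct small critical values. So the monodromy of the roots, as $t_2$ varies, is transitive and generated by transpositions, and is therefore $S_5$. This holds in every neighbourhood of $0\in\CC^2$, so the Galois group over the fraction field of $A$ is $S_5$. Since $S_5$ is not solvable, some root lies outside $L$, as required.
\end{proof}

\end{document}
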